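# Eigenstates of the hedgehog transfer matrix on a finite lattice: superposition of any number of closed strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korepanov's multi-string eigenstates (solv-int/9705005) are formal sums on the infinite kagome lattice, and they contain at most one closed string. Here we obtain genuine eigenstates on the $N\times N$ torus for every even $N$. There are $3N^2/2-N$ modes, each with the quantum numbers of a closed string, and each can be filled or left empty independently of the others. This gives $2^{3N^2/2}$ eigenvectors with explicit eigenvalues, governed by a single dispersion relation.

## Introduction

Korepanov's solution of the tetrahedron equation [1] is the static limit of Zamolodchikov's solution in vertex form [2]. In the gauge of [3, Section 4.1] it reads

$$
S=\frac{1+\Pi}{2}+\frac{1-\Pi}{2}\left(n_1\sigma_2^y\sigma_3^y+n_2\sigma_1^y\sigma_3^x+n_3\sigma_1^x\sigma_2^x\right),\qquad \Pi=\sigma_1^z\sigma_2^z\sigma_3^z. \tag{1}
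$$

Here $n_i^2=\tan(\vartheta_j/2)\tan(\vartheta_k/2)$ for $\{i,j,k\}=\{1,2,3\}$, and the angles $\vartheta_j$ are positive with sum $\pi$.

The kagome lattice consists of three families of oriented lines:

1. $y\in\mathbb Z$, going east;
2. $x-y\in\mathbb Z+\frac12$, going north-east;
3. $x\in\mathbb Z$, going north.

Each vertex carries a space $\mathbb C^2$. The *hedgehog transfer matrix* $T$ lifts all horizontal lines by one unit. Every triangle standing on such a line is turned inside out, and $S$ is applied to its vertices. The spaces 1, 2, 3 in (1) belong to the crossings of families 12, 13, 23, which are displaced by $(1,1)$, $(0,1)$, $(0,0)$.

Eigenstates of $T$ were studied in [4–7] and collected in [8]. Those found on a finite lattice have roots of unity as eigenvalues. In [7], two kinds of formal states with independent particle momenta were built on the infinite lattice: several open strings, or one closed string generated by two particles. That paper left two problems open. One was to pass to a finite lattice. The other was to have both creation and annihilation of strings with more than two particles.

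For the Zamolodchikov model in general, two layers reduce to free fermions [9], and Bethe equations are known for three layers [10]. For arbitrary sizes there is a bilinear functional equation, which has been analysed in the thermodynamic limit [11]. The recent spectral equations for a kagome evolution operator [12] concern the $q$-oscillator model. To our knowledge, none of these works gives explicit eigenvalues of $T$, other than roots of unity, on tori of arbitrary size.

We work on the torus $\mathbb R^2/N\mathbb Z^2$ with $N$ even. It has $3N^2$ vertices. A *mode* is a real triple $(k_x,k_y,E)$, taken modulo $2\pi$, such that $e^{iNk_x/2}=-1$, $e^{iNk_y}=1$ and

$$
\sin\vartheta_1\cot\frac{E+k_x+k_y}{2}+\sin\vartheta_2\cot\frac{E+k_y}{2}+\sin\vartheta_3\cot\frac E2=0. \tag{2}
$$

Our main result is the following.

*There are exactly $R=3N^2/2-N$ modes. To every subset $I$ of them correspond $2^N$ eigenvectors of $T$ with the eigenvalue*

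$$
\Lambda_I=\exp\Big(i\sum_{\nu\in I}E_\nu\Big). \tag{3}
$$

*All these $2^{3N^2/2}$ vectors are linearly independent.*

The scheme is as follows. From product vectors we build two commuting operator functions $\mathsf P(z)$ and $\mathsf Q(z)$, such that $T$ is a ratio of two values of $\mathsf P$. A trace computation shows that $\mathsf Q$ annihilates some common eigencovector. We then deform $\mathsf Q$ by a soliton. The first-order term of the deformation fills or empties one mode, because the unwanted terms contain $\mathsf Q$ and vanish.

The idea of removing such terms with a degenerate operator comes from [7]. We also use Sergeev's auxiliary linear problem [13] at $q=-1$, with a rational parameterization and solitons of the kind found in [14]. Our product vectors are a version of the $\psi$-vectors of [15], used as in Baxter's construction of the $Q$-matrix [16]. The trace argument is of Witten-index type [17]. All the properties we need are proved below.

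## 1. Null vectors at a vertex

It is convenient to start with more general parameters. Let every oriented line carry an ordered pair of *marked points* in $\mathbb C$. For family $j$ these are $(b_j,a_j)$, and the six numbers are distinct. The left side of a line is called 0 and the right side 1.

At a crossing, the *second* line is the one that passes from the right of the *first* line to its left. Let the marked points be $(p_0,p_1)$ for the first line and $(q_0,q_1)$ for the second. Label the four faces by $\epsilon\delta$, according to their sides with respect to these two lines.

Write $X=\sigma^x$, $Z=\sigma^z$, $Y=iXZ$, and $Z|\tau\rangle=\tau|\tau\rangle$ for $\tau=\pm1$. This basis will differ from that of (1). For a function $\phi$ on the faces, put

$$
L(\phi)=c_{00}\phi_{00}-c_{01}\phi_{01}Z-X(c_{10}\phi_{10}-c_{11}\phi_{11}Z),\qquad c_{\epsilon\delta}^2=p_{1-\epsilon}-q_{1-\delta}. \tag{4}
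$$

The condition $\det L=0$ is linear in $\Phi=\phi^2$:

$$
\sum_{\epsilon,\delta}(-1)^{\epsilon+\delta}(p_{1-\epsilon}-q_{1-\delta})\,\Phi_{\epsilon\delta}=0. \tag{5}
$$

Every square root $\phi$ of a nowhere vanishing solution of (5) thus determines a null vector of $L$, up to a factor. Reversing the sign of $\phi$ on one face changes $L$ by an invertible matrix. Hence the new null vector is linearly independent of the old one.

Equation (5) is solved by $\Phi_{\epsilon\delta}=(z-p_\epsilon)(z-q_\delta)$. So on any arrangement of lines there is a *plane wave* $\Phi^z$, which is multiplied by $(z-p_1)/(z-p_0)$ whenever a line with marked points $(p_0,p_1)$ is crossed from left to right.

Put $r_\epsilon=\sqrt{z-p_\epsilon}$ and $s_\delta=\sqrt{z-q_\delta}$. From now on $z$ is a point of a connected Riemann surface on which all the roots we use are single-valued. For four signs $t=(t_{\epsilon\delta})$, taken up to a common sign, let $L_t(z)$ be (4) with $\phi_{\epsilon\delta}=t_{\epsilon\delta}r_\epsilon s_\delta$. Set

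$$
A_\tau=c_{00}t_{00}s_0+\tau c_{01}t_{01}s_1,\qquad B_\tau=c_{10}t_{10}s_0+\tau c_{11}t_{11}s_1 .
$$

Then $A_+A_-=(q_0-q_1)r_1^2$ and $B_+B_-=(q_0-q_1)r_0^2$. The components of a null vector obey $r_0A_{-\tau}\xi^\tau=r_1B_\tau\xi^{-\tau}$. We can therefore fix a null vector $\xi_t(z)$ with

$$
(\xi_t^\tau)^2=A_\tau B_\tau . \tag{6}
$$

This vector has no zeros, and its norm is of exact order $|z|^{1/2}$ at infinity. At finite $z$ it branches only at the four marked points, where it is holomorphic in the vanishing root.

A bounded algebraic function is constant. This gives a *rigidity* property: *any algebraic null vector of $L_t(z)$ that is $O((1+|z|)^{1/2})$ is a constant multiple of $\xi_t(z)$.*

Let $t[\dots]$ denote $t$ with the signs reversed on the listed faces. Let $\doteq$ mean equality up to a nonzero factor independent of $z$. Then

$$
Z\xi_t\doteq\xi_{t[10,11]},\qquad X\xi_t\doteq\xi_{t[01,11]},\qquad G_t\xi_t\doteq\xi_{t[11]},\qquad H_t\xi_t\doteq\xi_{t[00]}, \tag{7}
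$$

where

$$
G_t=\frac{c_{11}s_1Z-t_{10}t_{11}c_{10}s_0}{r_0},\qquad H_t=\frac{c_{10}r_1-t_{00}t_{10}c_{00}r_0X}{s_1}.
$$

Indeed, each left-hand side in (7) is a null vector of the required matrix. For the first two, conjugate $L_t$ by $Z$ or $X$. For the other two, use $L_{t[11]}G_t=G_tL_t$ and $L_{t[00]}H_t=ZH_tZ\,L_t$. The matrices $G_t$ and $H_t$ have nonzero constant determinants and are bounded at infinity. Dividing $L_t\xi_t=0$ by $r_0$ or $s_1$ shows that $G_t\xi_t$ and $H_t\xi_t$ have no poles. Rigidity now gives (7).

Finally, consider a marked point. Put $\sigma=Z$ if it belongs to the first line, and $\sigma=X$ if it belongs to the second. Two terms of $L_t$ vanish there, and the other two give $\sigma\xi_t=\varsigma\xi_t$. Up to a sign independent of $t$, the number $\varsigma$ is the product of $t$ on the two faces where $\phi\ne0$.

By rigidity, a loop around this point takes $\xi_t$ to a constant multiple of $\sigma\xi_t$. The value at the point itself does not change, so the monodromy is

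$$
\xi_t\mapsto\varsigma\,\sigma\xi_t . \tag{8}
$$

## 2. The hedgehog and its action on product vectors

### 2.1. Moving a line through a vertex

Let a third line, with marked points $(\beta,\alpha)$, move to its left through the vertex of Section 1. It is the first line at both of its crossings. It runs through the faces $00,10,11$ before the move and through $00,01,11$ after it.

Spaces 1 and 2 belong to its crossings with the first and second lines, and space 3 belongs to the vertex. In this section $r_\epsilon,s_\delta$ denote the values at $z=\alpha$, and $r'_\epsilon,s'_\delta$ those at $z=\beta$. As coefficients $(c_{00},c_{01},c_{10},c_{11})$ at the crossings 1 and 2 we take

$$
(r_1,r_0,r_1',r_0')\quad\text{and}\quad(s_1,s_0,s_1',s_0'). \tag{9}
$$

Define $S$ by $Se_t=e'_t$, using the two bases

$$
e_t=|t_{00}t_{10}\rangle\otimes|t_{10}t_{11}\rangle\otimes\xi_t(\alpha),\qquad
e'_t=|t_{01}t_{11}\rangle\otimes|t_{00}t_{01}\rangle\otimes\xi_t(\beta). \tag{10}
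$$

This operator commutes with $Z_1Z_2$ and, by (7), with $X_1Z_3$ and $X_2X_3$. Its main property is the following.

*Let $\Phi$ be a nowhere vanishing function on the six outer faces and the two triangles, old and new, that solves (5) at all their vertices. For any root $\phi$, the operator $S$ takes the product of the three old null vectors to a linear combination of the two new products that have the same $\phi$ on the outer faces. For a plane wave with normalization (6), the coefficients do not depend on $z$.*

To prove this, replace the numbers $\phi$ in (4) by vectors of $(\mathbb C^2)^{\otimes3}$. Call them $\varphi$ ahead of the moving line and $\varphi'$ behind it. The equations are

$$
\begin{aligned}
r_1\varphi_{0\delta}-r_0Z_1\varphi_{1\delta}&=X_1(r_1'\varphi'_{0\delta}-r_0'Z_1\varphi'_{1\delta}),\\
s_1\varphi_{\epsilon0}-s_0Z_2\varphi_{\epsilon1}&=X_2(s_1'\varphi'_{\epsilon0}-s_0'Z_2\varphi'_{\epsilon1}),\\
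c_{00}\varphi_{00}-c_{01}Z_3\varphi_{01}&=X_3(c_{10}\varphi_{10}-c_{11}Z_3\varphi_{11}).
\end{aligned} \tag{11}
$$

The old system has $\delta=0$, $\epsilon=1$. The new one has $\delta=1$, $\epsilon=0$, and $\varphi'$ in the third equation. The inner unknowns are $\varphi_{10}$ and $\varphi'_{01}$ respectively.

We claim that $S$ takes the outer values of any old solution to the outer values of a new solution. Consider four types of old solutions, in which the components not listed are zero.

**Type I:** $\varphi_{\epsilon\delta}=t_{\epsilon\delta}r_\epsilon s_\delta e_t$.

**Type II:** $\varphi'_{\epsilon\delta}=t_{\epsilon\delta}r'_\epsilon s'_\delta e_t$.

For both types, the same formula with $e'_t$ solves the new system.

**Type III.** By (7) there is a constant $g$ such that $ge_{t[11]}=X_2G_t(\alpha)e_t$ and $ge'_{t[11]}=X_1G_t(\beta)e'_t$. The first equality shows that

$$
\varphi_{11}=\frac{c_{10}}{r_0}e_t,\quad
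\varphi_{10}=\frac{c_{11}}{r_0}Z_3e_t,\quad
\varphi'_{10}=-\frac{c_{11}}{r_0'}X_1Z_3e_t,\quad
\varphi'_{11}=\frac{t_{10}t_{11}}{s_0'}\big(s_1'\varphi'_{10}+ge_{t[11]}\big)
$$

is an old solution. The second gives $S\varphi'_{11}=-c_{10}X_1e'_t/r_0'$. Together with $S\varphi_{11}$ and $S\varphi'_{10}$, this satisfies the new system.

**Type IV.** With another constant $g$ we have $ge_{t[00]}=X_1H_t(\alpha)e_t$ and $ge'_{t[00]}=X_2H_t(\beta)e'_t$. The old solution is

$$
\varphi_{00}=\frac{c_{10}}{s_1}e_t,\quad
\varphi_{10}=\frac{c_{00}}{s_1}X_3e_t,\quad
\varphi'_{10}=\frac{c_{00}}{s_1'}X_2X_3e_t,\quad
\varphi'_{00}=\frac{ge_{t[00]}+t_{00}t_{10}r_0'\varphi'_{10}}{r_1'}.
$$

Here $S\varphi'_{00}=c_{10}X_2e'_t/s_1'$, and the new system is again satisfied.

An old solution is determined by $\varphi_{01},\varphi_{11},\varphi_{00},\varphi'_{00}$. These can be cancelled in turn by solutions of types I, III, IV, II. The claim follows.

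Now take the old solution $\phi\,\Theta$, where $\Theta$ is the product of the old null vectors. The $k$-th new equation has the form $\varphi'_{01}=W_kS\Theta$, where $W_k$ acts only in the $k$-th space. The eigenvalues of $W_k$ are the two square roots of $\Phi$ on the new triangle, and its eigenvectors are the corresponding null vectors. The equalities $W_1S\Theta=W_2S\Theta=W_3S\Theta$ therefore place $S\Theta$ in the span of the two new products.

For a plane wave, these two products are independent at every $z$, because at least one of the three vertices has no marked point at $z$. The same holds at infinity after division by $z^{3/2}$. The coefficients are thus bounded algebraic functions, hence constants.

### 2.2. The static case

For the hedgehog, $(\beta,\alpha)=(b_1,a_1)$, $(p_0,p_1)=(b_2,a_2)$ and $(q_0,q_1)=(b_3,a_3)$. Let us check that (10) gives (1) when

$$
b_j=-a_j,\qquad a_1=1,\quad a_2=e^{i\vartheta_1},\quad a_3=e^{i(\vartheta_1+\vartheta_3)}. \tag{12}
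$$

Choose the roots so that

$$
c_{11}=ic_{00},\quad c_{10}=-ic_{01},\quad (r_0',r_1')=(ir_1,-ir_0),\quad (s_0',s_1')=(is_1,-is_0). \tag{13}
$$

Then $L=c_{00}(\phi_{00}+Y\phi_{11})-c_{01}Z(\phi_{01}+Y\phi_{10})$.

Let the subscript $+$ stand for $t\equiv1$, and $-$ for the same $t$ with $t_{01}$ reversed. We find $L_+(\beta)=-YL_+(\alpha)$ and $L_-(\beta)=-L_-(\alpha)Y$. For $t\equiv1$, passing from $\alpha$ to $\beta$ replaces $A_\tau$ by $\tau B_\tau$ and $B_\tau$ by $\tau A_\tau$. So (6) gives

$$
\xi_+(\beta)=\pm\xi_+(\alpha),\qquad \xi_-(\beta)=\pm Y\xi_-(\alpha).
$$

The overall sign of $S$ does not affect $T$, since $N^2$ is even. We may thus assume that $Se_+=e_+$ and $Se_-=\Pi e_-$, with $\Pi=\pm Y_1Y_2Y_3$. The operator $\Pi$ is proportional to the product of $Z_1Z_2$, $X_1Z_3$ and $X_2X_3$, and it commutes with them and with $S$. These three operators generate all the $e_t$ from $e_\pm$. Hence $S=1$ on the subspace $\Pi=1$.

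On the subspace $\Pi=-1$ we have $S(1-\Pi)e_\pm=\pm(1-\Pi)e_\pm$. With $u_{\epsilon\delta}=c_{\epsilon\delta}r_\epsilon s_\delta$, the equations $L_\pm\xi_\pm=0$ at $z=\alpha$ read

$$
(u_{00}Z-u_{11}X-iu_{10}Y)\,\xi_\pm=\pm u_{01}\xi_\pm .
$$

On a vector $(1-\Pi)\,|1\rangle\otimes|1\rangle\otimes\xi$, the operators $Z_2Z_3$, $Z_1X_3$, $X_1X_2$ act on $\xi$ as $Z$, $X$, $\pm Y$. They also commute with $X_1Z_3$ and $X_2X_3$. Consequently $S=n_1Z_2Z_3+n_2Z_1X_3+n_3X_1X_2$ on this subspace, where by (12)

$$
n_1^2=\frac{u_{00}^2}{u_{01}^2}=\tan\frac{\vartheta_2}2\tan\frac{\vartheta_3}2,\quad
n_2^2=\frac{u_{11}^2}{u_{01}^2}=\tan\frac{\vartheta_1}2\tan\frac{\vartheta_3}2,\quad
n_3^2=-\frac{u_{10}^2}{u_{01}^2}=\tan\frac{\vartheta_1}2\tan\frac{\vartheta_2}2 .
$$

A change of basis in each space turns this into (1), up to the signs of the $n_j$.

These signs do not matter. Conjugating (1) by $\sigma_j^z$ reverses two of them. Complex conjugation reverses only $n_2$, and it preserves the list (3), since modes come in opposite pairs. In particular, the transposed matrix used in [4] is covered too.

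## 3. Product vectors on the finite lattice

Return to general $a_j,b_j$. Let $T$ be built from (10), with the coefficients (9) at the vertices on horizontal lines.

Let $t$ be a sign function on the faces of the plane, taken up to a common sign, that is periodic or antiperiodic along each period of the torus. Its domain walls are closed strings on the torus. We call $t$ *periodic* if it is periodic in both directions. Let $\Xi_t(z)$ be the tensor product of the vectors (6) over all $3N^2$ vertices.

### 3.1. Sectors

For a line $\ell$, let $\Sigma_\ell$ be the product over its vertices of $Z$ where $\ell$ is first and $X$ where $\ell$ is second. By (7), $\Sigma_\ell\Xi_t\doteq\Xi_{t'}$, where $t'/t$ changes sign exactly across $\ell$. Two such operators commute if the lines are parallel, and anticommute otherwise.

Consider the $2^{3N-2}$ products $C$ of distinct $\Sigma_\ell$ in which the numbers of lines from the three families have equal parity. They commute with every $\Sigma_\ell$, and they preserve the periodicity of $t$. Their joint eigenspaces, the *sectors*, have dimension $2^{3N^2-3N+2}$.

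Let $U$ be the translation by $(N/2,0)$. Call a sector *admissible* if in it

$$
\Sigma_\ell\Sigma_{\ell'}=1\ \text{ for horizontal }\ell,\ell',\qquad
\Sigma_\ell\Sigma_{U\ell}=-1\ \text{ for all other }\ell . \tag{14}
$$

These are $2N-1$ independent conditions, so there are $2^{N-1}$ admissible sectors. Fix one of them.

Write it as $\mathbb C^2\otimes\mathcal V$, so that the operator $\Sigma_{\rm h}$ of any horizontal line is $\sigma^z\otimes1$, and the operator $\Sigma_{\rm v}$ of one chosen vertical line is $\sigma^x\otimes1$. Conjugation by $T$ permutes the horizontal $\Sigma_\ell$ and fixes the others. So $T$ preserves the sector and acts only in $\mathcal V$.

The products $C$ act freely on the $2^{3N^2-1}$ periodic $t$, and the number of orbits equals $\dim\mathcal V$. Choose one $t$ in each orbit. The projections of these $\Xi_t(z)$ onto the sector form the columns of a matrix

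$$
\begin{pmatrix}P(z)\\ Q(z)\end{pmatrix},
$$

whose square blocks $P$ and $Q$ correspond to $\Sigma_{\rm h}=1$ and $\Sigma_{\rm h}=-1$.

### 3.2. The degree of $P$

Put $\rho(z)=\sqrt{(z-a_2)(z-b_2)(z-a_3)(z-b_3)}$.

*The matrix $\rho(z)^{-N/2}P(z)$ is a polynomial in $z$ of degree at most $R=3N^2/2-N$.*

For periodic $t$, the product of the signs $\varsigma$ of (8) along a line equals 1. Indeed, each adjacent face enters twice, and each of the two types of vertex enters $N$ times. A loop around a marked point of family $j$ therefore multiplies $\Xi_t$ by the product of all $\Sigma_\ell$ of that family. By (14), this product is 1 for $j=1$ and $(-1)^{N/2}$ for $j=2,3$. Thus $\rho^{-N/2}P$ is single-valued.

Now let $r$ be the root that vanishes at a marked point of family 2 or 3. For a line $\ell$ of this family, $\Sigma_\ell$ fixes the tensor factor of $\Xi_t$ lying on $\ell$, up to $O(r)$. The projector onto the sector contains $N/2$ factors $(1-\Sigma_\ell\Sigma_{U\ell})/2$ from this family, and they act on disjoint sets of vertices. Hence $P=O(r^{N/2})$, and $\rho^{-N/2}P$ has no poles.

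At infinity, $P=O(|z|^{3N^2/2})$ and $|\rho|^{N/2}\sim|z|^N$. This gives the degree.

### 3.3. The transfer matrix as a ratio

*The matrix $P(a_1)$ is invertible, and*

$$
T\,P(a_1)=\big(\rho(a_1)/\rho(b_1)\big)^{N^2/2}\,P(b_1). \tag{15}
$$

At a vertex on a horizontal line, in the notation of Section 1, the choice (9) gives

$$
\xi_t(a_1)=\nu_t\,|t_{00}t_{01}\rangle,\qquad \xi_t(b_1)=\nu'_t\,|t_{10}t_{11}\rangle
$$

with nonzero $\nu_t,\nu'_t$. So $\Xi_t(a_1)=\prod\nu_t\cdot\bigotimes e_t$ and $\Xi_t(b_1)=\prod\nu'_t\cdot\bigotimes e'_t$, where the tensor products run over the hedgehogs. For periodic $t$, the vectors $\bigotimes e_t$ span the subspace where all horizontal $\Sigma_\ell$ equal 1. Hence $P(a_1)$ is invertible.

It remains to find $\prod\nu'_t/\nu_t$. For $t\equiv1$, formula (6) gives

$$
(\nu'_+/\nu_+)^2=\frac{s_0(b_1)s_1(b_1)}{s_0(a_1)s_1(a_1)}.
$$

The other $t$ are reached by applying $X$, $Z$ and $H_t$ in (7). Here $H_t(a_1)=-t_{00}t_{10}\,r_0(a_1)X$ and $H_t(b_1)=r_1(b_1)$. The result is

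$$
\frac{\nu'_t}{\nu_t}=\frac{\nu'_+}{\nu_+}\;\iota^{(t_{01}t_{11}-t_{00}t_{10})/2},\qquad \iota=-\frac{r_1(b_1)}{r_0(a_1)}=\pm i .
$$

The powers of $\iota$ cancel along each horizontal line. Each of the two types of vertex occurs $N^2$ times, and (15) follows.

## 4. The kagome transfer matrix and a commuting family

Let $\xi_t^*$ be the covector with $\xi_t^*\xi_t=1$ and $\xi_t^*\xi_{t[01]}=0$. Let $\Xi^*_t$ be the tensor product of these covectors.

Draw an auxiliary closed line on the torus in the direction $(1,-1)$, with generic marked points $(\beta,\alpha)$. Move it to the north-east once around the torus, applying (10) at each vertex. Then take the trace over the spaces at its $4N$ crossings. By (10), the result is the kagome transfer matrix

$$
K=\sum_t\Xi_t(\beta)\,\Xi_t^*(\alpha), \tag{16}
$$

where $t$ runs over all four periodicity classes.

### 4.1. Passing a soliton through $K$

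Let $z,w$ be unmarked points for which $\Phi^w/\Phi^z$ is periodic. Then $\Phi^z+\eta\Phi^w$ solves (5) and has the same multipliers along the periods as $\Phi^z$. For small $\eta$, its square roots are those of $\Phi^z$ times $(1+\eta\Phi^w/\Phi^z)^{1/2}$.

Choose the null vectors to be algebraic in $\eta$, holomorphic at $\eta=0$, and equal to (6) there. This defines $\Xi_t(z,\eta)$, $P(z,\eta)$ and $Q(z,\eta)$.

*For periodic $t$, the vector $K\,\Xi_t(z,\eta)$ is a linear combination of the $\Xi_{t'}(z,\gamma\eta)$ with periodic $t'$, where*

$$
\gamma=\frac{(w-\alpha)(z-\beta)}{(w-\beta)(z-\alpha)}. \tag{17}
$$

*The coefficients are holomorphic at $\eta=0$. At $\eta=0$ the relation holds for all $z$, with coefficients independent of $z$.*

Extend both plane waves across the auxiliary line. If the solution is $\Phi^z+\eta\Phi^w$ ahead of the line, it is proportional to $\Phi^z+\gamma\eta\Phi^w$ behind it. Fix the root $\phi$ ahead, and let $\chi$ be its multiplier along the line. Just behind the line there are $2^{4N}$ roots $\phi'$ with the same multiplier. Each gives a product $\Omega(\phi')$ of null vectors at the crossings.

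These products form a basis of the auxiliary space. To see this, write the equation at the $i$-th crossing with the coefficients (9):

$$
(r_1'\phi'_{i-1}-r_0'\phi'_iZ_i)\,\Omega=X_i(r_1\phi_{i-1}-r_0\phi_iZ_i)\,\Omega,\qquad \phi'_{4N}=\chi\phi'_0 .
$$

This is a cyclic linear system for the vectors $\phi'_i\Omega$. Its coefficients commute, and its determinant is $\prod r_1'-\chi\prod r_0'Z_i$. The determinant is invertible unless $\chi^2$ equals the multiplier of $\Phi^\beta$, which does not happen for generic $\beta$. Solving the system gives $\phi'_i\Omega=O_i\Omega$, with operators $O_i$ that do not depend on $\phi'$. So the vectors $\Omega(\phi')$ have distinct joint eigenvalues and are independent.

Now apply the moves to $\Xi_t(z,\eta)\otimes\Omega(\phi')$, using Section 2.1 at each vertex. The result is a combination of product vectors, labelled by the extensions of $\phi'$ to the swept annulus. The last auxiliary factor belongs to the same basis, because $\phi$ is quasi-periodic. The trace therefore keeps exactly those extensions that have both multipliers equal to those of $\phi$. These are the periodic $t'$.

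The coefficients are sums of products of the local coefficients of Section 2.1, so they have the stated properties. At $\eta=0$ the point $w$ plays no role, and the relation extends from generic $z$ to all $z$ by continuity.

### 4.2. Commutativity

By (7), conjugation by any $\Sigma_\ell$ permutes the terms of (16). In our sector, the periodic terms add up to a constant times

$$
\begin{pmatrix}P(\beta)\\Q(\beta)\end{pmatrix}\big(D\ \ D'\big),
$$

where the rows of $(D\ D')$ are the restrictions of the chosen $\Xi_t^*(\alpha)$. The other three classes give the conjugates of this matrix by the three Pauli matrices in $\mathbb C^2$. Hence $K$ acts only in $\mathcal V$, as a nonzero multiple of $P(\beta)D+Q(\beta)D'$.

We may also continue $\beta$ around a marked point of one line $\ell$, doing so only at the vertices of $\ell$. The roots (9) remain consistent along every line, so Section 4.1 still applies. By (8), the periodic $\Xi_t(\beta)$ become $\Sigma_\ell\Xi_t(\beta)$. Using $\Sigma_{\rm h}$, $\Sigma_{\rm v}$ or both, we obtain the operators

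$$
P(\beta)D\pm Q(\beta)D',\qquad Q(\beta)D\pm P(\beta)D' .
$$

The matrix $D$ is invertible for generic $\alpha$. Indeed, at $\alpha=a_1$ the $\Xi^*_t$ are regular and proportional to the covectors dual to $\bigotimes e_t$, so the argument of Section 3.3 applies. Fix a generic $\alpha$, and define operators in $\mathcal V$ by

$$
\mathsf P=PD,\qquad \mathsf Q=QD .
$$

Project the statement of Section 4.1 onto the sector and take half-sums of the four operators above. For $M=\mathsf P(\beta)$ and for $M=\mathsf Q(\beta)$ we get

$$
M\,\mathsf P(z,\eta)=\mathsf P(z,\gamma\eta)\,M'(\eta),\qquad
M\,\mathsf Q(z,\eta)=\mathsf Q(z,\gamma\eta)\,M'(\eta). \tag{18}
$$

Here $M'(\eta)$ is holomorphic at $0$, and $M'(0)$ does not depend on $z$.

Set $\eta=0$, and recall that $\mathsf P$ is generically invertible. For $M=\mathsf P(\beta)$, the first relation at $z=\beta$ gives $M'(0)=M$. So $\mathsf P(\beta)$ commutes with all $\mathsf P(z)$ and $\mathsf Q(z)$. For $M=\mathsf Q(\beta)$, the first relation then gives $M'(0)=M$ as well.

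We conclude that *all $\mathsf P(z)$ and $\mathsf Q(z)$ commute, and $M'(0)=M$ in (18).*

## 5. Eigenvectors of the "several closed strings" type for the finite lattice

Call a covector $v\neq0$ on $\mathcal V$ *special* if for all $z$

$$
v\,\mathsf Q(z)=0,\qquad v\,\mathsf P(z)=\rho(z)^{N/2}F(z)\,v
$$

with a scalar function $F$. By Section 3, $F$ is a nonzero polynomial of degree at most $R$.

### 5.1. A special covector exists

Each $C$ contains an even number of non-horizontal lines, so by (14) the translation $U$ preserves our sector. There it commutes with $\Sigma_{\rm h}$ and anticommutes with $\Sigma_{\rm v}$. Thus $U=\sigma^z\otimes U'$. We claim that

$$
\operatorname{Tr}U'=2^R . \tag{19}
$$

If $\varepsilon(C)$ is the value of $C$ in the sector, then

$$
2\operatorname{Tr}U'=2^{-(3N-2)}\sum_C\varepsilon(C)^{-1}\operatorname{Tr}(U\Sigma_{\rm h}C),
$$

where the traces on the right are over the whole space.

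The translation $U$ exchanges the vertices in $3N^2/2$ pairs. Each pair contributes $\operatorname{tr}(OO')$, where $O,O'\in\{1,Z,X,ZX\}$ are the factors of $\Sigma_{\rm h}C$ at its two vertices. So only $U$-invariant sets of lines contribute. For them, $\Sigma_{\rm h}C$ consists of an odd number of horizontal lines and some number $k$ of pairs $\{\ell,U\ell\}$. There are $2^{N-1}\cdot2^N$ such sets, and $\varepsilon(C)=(-1)^k$.

A pair of vertices gives $-2$ if both of its lines are in the set, and $2$ otherwise. The number of pairs giving $-2$ has the parity of $k$. Hence every contributing term equals $+2^{3N^2/2}$, which proves (19).

Since $U$ permutes the periodic $\Xi_t(z)$, it preserves the span of their projections. For generic $z$ this span is the graph of $Q(z)P(z)^{-1}$. Therefore $QP^{-1}$ anticommutes with $U'$. If it were invertible, $U'$ would have zero trace. So $\det\mathsf Q(z)\equiv0$.

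The commuting family $\mathsf P,\mathsf Q$ has finitely many joint eigenvalues. Each is meromorphic on our connected Riemann surface and has a joint eigencovector. The determinant is a product of the eigenvalues of $\mathsf Q$, so one of them vanishes identically. Its covector is special.

### 5.2. Creation operators

Call two finite unmarked points $z,w$ a *resonant pair* if $\Phi^w/\Phi^z$ changes sign under the shift $(N/2,0)$ and is invariant under the shift $(0,N)$. This condition is symmetric in $z$ and $w$.

*Let $v$ be special, let $\{z,w\}$ be resonant, and suppose that $F(w)\ne0$. Then for some $j\geq1$ there is a special covector $v'$ with the polynomial*

$$
\mathrm{const}\cdot\Big(\frac{\beta-w}{\beta-z}\Big)^{j}F(\beta). \tag{20}
$$

*In particular, $F(z)=0$.*

First we show that $v\,\mathsf Q(z,\eta)$ is not identically zero. Continue it to $\eta=\infty$ along a path on which $\Phi^z+\eta\Phi^w$ has no zeros. The roots $\phi$ keep their multipliers and, after rescaling, tend to roots of $\Phi^w$.

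Under the shift $(N,0)$, the root of a plane wave with $t\equiv1$ acquires the same factor as the wave itself does under $(N/2,0)$. For $z$ and $w$ these factors have opposite signs. So the limiting sign functions are antiperiodic in the horizontal direction.

Up to scalar factors, the limits of the product vectors are therefore $\Sigma_{\rm v}\Xi_{t'}(w)$, or else $\Sigma_{\rm v}\Sigma_{\rm h}\Xi_{t'}(w)$. Here $t'$ is periodic and runs through all the orbits. The operator $\Sigma_{\rm v}$ exchanges the two blocks. Thus the rescaled columns of $Q(z,\eta)$ tend to the columns of $P(w)$, in some order. Since $vP(w)\neq0$, the assertion follows.

As $v\,\mathsf Q(z,0)=0$, we have

$$
v\,\mathsf Q(z,\eta)=\eta^jv'+O(\eta^{j+1}),\qquad j\ge1,\quad v'\ne0 .
$$

Let $vM=mv$. Apply $v$ to the second relation (18) and compare the coefficients of $\eta^j$. This gives $v'M=\gamma^{-j}m\,v'$. For $M=\mathsf Q(\beta)$ we have $m=0$. For $M=\mathsf P(\beta)$, formula (17) gives (20). So $v'$ is special. Then (20) must be a polynomial, which forces $F(z)=0$.

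### 5.3. Superposition

*Suppose that there are $R$ pairwise disjoint resonant pairs, and choose one point $\zeta_\nu$ from each. Then every admissible sector has a special covector with $F(z)=\mathrm{const}\cdot\prod_\nu(z-\zeta_\nu)$. It is an eigencovector of $T$ with the eigenvalue*

$$
\Lambda=\Big(\frac{\rho(a_1)}{\rho(b_1)}\Big)^{N(N-1)/2}\ \prod_{\nu=1}^{R}\frac{b_1-\zeta_\nu}{a_1-\zeta_\nu}. \tag{21}
$$

By Section 5.2, the polynomial of any special covector vanishes at one point, at least, of each pair. Its degree is at most $R$. So it has exactly one simple zero in each pair and no other zeros. It follows that $j=1$ in (20), and the map

$$
v\mapsto v\,\frac{\partial\mathsf Q(z,\eta)}{\partial\eta}\Big|_{\eta=0} \tag{22}
$$

replaces the zero $z$ by its partner $w$ and leaves the other zeros in place. Starting from the covector of Section 5.1, we reach all $2^R$ choices. Formula (21) follows from (15).

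Different choices give different eigenvalues of $\mathsf P$, hence independent covectors. The factor $\mathbb C^2$ and the $2^{N-1}$ admissible sectors provide $2^N$ covectors for each choice. Left and right eigenspaces of a matrix have equal dimensions, so there are just as many independent eigenvectors.

## 6. The dispersion relation

It remains to find the resonant pairs in the static case (12). Put $\lambda_j(z)=(z-a_j)/(z+a_j)$. A unit shift to the east multiplies $\Phi^z$ by $\lambda_2\lambda_3$, and a unit shift to the north multiplies it by $(\lambda_1\lambda_2)^{-1}$.

Write $\lambda_j(z)/\lambda_j(w)=e^{i\omega_j}$, with

$$
\omega_1=E,\qquad \omega_2=-E-k_y,\qquad \omega_3=E+k_x+k_y .
$$

The two shifts then multiply $\Phi^z/\Phi^w$ by $e^{ik_x}$ and $e^{ik_y}$. So the pair is resonant exactly when $e^{iNk_x/2}=-1$ and $e^{iNk_y}=1$. A direct computation gives

$$
\cot\frac{\omega_j}2=i\,\frac{zw-a_j^2}{a_j(z-w)} . \tag{23}
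$$

For $0<|z|<1$ and $w=1/\bar z$, the right-hand side is $\operatorname{Im}(\bar a_ju)$, where $u=2z/(1-|z|^2)$ runs once through $\mathbb C\setminus\{0\}$. These three real linear functions of $u$ satisfy a single linear relation, which comes from

$$
a_1\sin\vartheta_3-a_2\sin\vartheta_2+a_3\sin\vartheta_1=0 .
$$

That relation is (2).

Every mode therefore determines a unique $u$. It is nonzero, since $u=0$ would give $k_x=0$. So every mode gives a resonant pair $\{z_\nu,1/\bar z_\nu\}$. The point $z_\nu$ in turn determines the mode, so these pairs are disjoint.

Let us count the modes. For fixed $k_x,k_y$, the left-hand side of (2) decreases from $+\infty$ to $-\infty$ between consecutive poles in $E$. The poles are $0$, $-k_y$ and $-k_x-k_y$. So there are three roots, except when $k_y=0$ or $k_y=-k_x$, in which case there are two. There are $N^2/2$ allowed momenta, and $N$ of them are exceptional. The number of modes is thus $3N^2/2-N=R$, and Section 5.3 applies.

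By (13), $\rho(a_1)=\rho(b_1)$, so (21) becomes $\Lambda=\prod_\nu\lambda_1(\zeta_\nu)^{-1}$. Opposite modes correspond to opposite points $z_\nu$, and $\lambda_1(-z)=1/\lambda_1(z)$. Hence the choice $\zeta_\nu=z_\nu$ for all $\nu$ gives $\Lambda=1$. Replacing $z_\nu$ by its partner multiplies $\Lambda$ by $e^{iE_\nu}$. This proves (3) and completes the proof of the main result.

For example, at $N=2$ the four modes have $\cos E=-n_1^2$ for $k=(\pi,0)$ and $\cos E=-n_2^2$ for $k=(\pi,\pi)$.

The resonant pairs are isolated solutions of their two equations, because (2) leaves finitely many values of $E$ and (23) then fixes $z-w$ and $zw$. They therefore persist under small changes of all six marked points. The hypothesis of Section 5.3 is expressed by polynomial equations and inequations, so it holds for generic $a_j,b_j$. Thus (21) is valid generically outside the static limit too.

## 7. Discussion

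The one-particle relations of [7, Section 3] say that the quantities $(1+\mu)/(1-\mu)$, for the eigenvalues $\mu$ of the three elementary shifts, have fixed ratios. They are solved by functions of the form $\lambda_j(z)$. In (3), each mode contributes $\lambda_1(z)\lambda_1(-w)$. This is a product of two one-particle factors, as for the closed string of [7], and it is in this sense that we call a mode a closed string. Any number of them, up to $R$, can be present on a finite lattice, and the allowed momenta of one do not depend on the others.

It was remarked in [7] that there seemed to be too many dispersion relations. For a pair of particles only the relation (2) remains, as is natural in $2+1$ dimensions.

Some questions are not settled here. The first covector is obtained by an existence argument, although all the others follow from it by (22). We have not shown that our states tend to the formal sums of [7] as $N\to\infty$. We say nothing about odd $N$, and the number of states found is the square root of the full dimension.

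A spectrum of free-fermion form in a subspace of an interacting model is familiar from the superintegrable chiral Potts model [18]. It would be interesting to know whether the subspace found here explains the resemblance between the free energy of the Zamolodchikov model [9] and that of three-dimensional free fermions [19].
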